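\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\DD{\mathbb{D}}
\def\CP{\mathbb{CP}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\crG{\mathscr{G}}
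\def\Map{\mathrm{Map}}
\def\codim{\operatorname{codim}}
\def\st{\operatorname{st}}
\def\holim{\operatorname*{holim}}

\title[Intersection cohomology and manifolds]{Intersection cohomology as the cohomology of a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intersection cohomology of a fixed perversity is not the cohomology of a space, and the known spatial substitutes satisfy Poincar\'e duality only under strong restrictions on the singularities. We show that, over the rationals, this difficulty disappears when the perversities are treated together.

To every compact oriented PL pseudomanifold $X$ we associate a closed smooth manifold, mapping to $X$, whose direct image sheaf is the sum of the shifted Deligne sheaves of all the Goresky--MacPherson perversities, each occurring once. Its cup product is the intersection product, its Poincar\'e duality is that of Goresky and MacPherson, and its Sullivan model is a topological invariant of $X$. Nothing is assumed on the depth, the links or the link bundles.

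This manifold has a larger dimension than $X$. We prove that a modification of the links alone cannot suffice in general. For isolated singularities with simply connected links, we show that it suffices for the middle perversity exactly when the fundamental class lifts to the Gajer space.
\end{abstract}

\maketitle

\section*{Introduction}

M.~Goresky and R.~MacPherson showed in \cite{GM1,GM2} that an oriented pseudomanifold $X$ satisfies Poincar\'e duality over $\Q$, provided that cohomology is replaced by a family of theories indexed by perversities $\ov p$. Each of them is the hypercohomology $IH^*_{\ov p}(X)$ of a Deligne sheaf $\cQ_{\ov p}$, and the duality exchanges $\ov p$ with its complement $D\ov p$. Products add perversities, so $IH^*_{\ov p}(X)$ is not a ring. Whether this duality nevertheless comes from spaces is an old question, see the introduction of \cite{CSTrel}.

\medskip
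M.~Banagl (\cite{Ban}) approaches it by truncating the homology of the links. His intersection spaces satisfy duality for isolated singularities, and for two strata under conditions on the link bundle (\cite{BC}). M.~Agust\'in and J.~Fern\'andez de Bobadilla (\cite{AB}) construct them in any depth when the link bundles are compatibly trivial, and find pseudomanifolds which have none. M.~Klimczak (\cite{Kli}) and D.~Wrazidlo (\cite{Wra}) complete them into rational Poincar\'e spaces for certain Witt spaces of depth one. In the Eckmann--Hilton dual direction, D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e (\cite{CST}) replace each link by a Postnikov stage, and identify the result with the space $\crG_{\ov p}X$ of P.~Gajer (\cite{Gaj}). This space always exists, but it has no duality in general. None of these constructions recovers intersection cohomology itself.

\medskip
Here we leave the Deligne sheaves unchanged and look for a single space which carries all of them. There is one, and it can be taken to be a manifold.

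\begin{theorem}\label{thm:main}
Let $X$ be a compact, connected, normal, oriented PL pseudomanifold of dimension $n\geq 4$. There exist a closed, stably parallelizable, smooth manifold $V$ of dimension $3n-4$ and a map $f\colon V\to X$, inducing an isomorphism of fundamental groups, such that
$$Rf_*\Q_V\simeq\bigoplus_{\ov p}\cQ_{\ov p}[-2\ov p(n)],
\qquad\text{and thus}\qquad
H^k(V;\Q)\cong\bigoplus_{\ov p}IH^{k-2\ov p(n)}_{\ov p}(X),$$
where $\ov p$ runs over the $2^{n-2}$ perversities of Goresky and MacPherson. Moreover:
\begin{enumerate}[(1)]
\item The cup product of two classes of perversities $\ov p$ and $\ov q$ is their intersection product if $\ov p+\ov q$ is again such a perversity, and is zero otherwise. Up to a non-zero scalar, the Poincar\'e pairing of $V$ is the sum of the pairings between $IH^*_{\ov p}(X)$ and $IH^*_{D\ov p}(X)$.
\item The sheaf of commutative algebras $Rf_*\Q_V$, and therefore the Sullivan model of $V$, depends only on the topological space $X$.
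\end{enumerate}
\end{theorem}

For instance, if $X$ is a manifold, then $V$ has the Sullivan model of $X\times(S^2)^{n-2}$. In general, $V$ is a rational desingularization of this product. The theorem applies to all compact oriented Whitney stratified pseudomanifolds, Witt or not, after triangulation and normalization. It is a case of Theorem~\ref{thm:general}, which allows perversities depending on the strata and shows that four extra dimensions are enough for one given pair $(\ov p,D\ov p)$.

\medskip
The proof has two steps. We first regrade the sum of the Deligne sheaves so that it becomes a self-dual sheaf of algebras with simply connected stalks. Its stalks are then the cochains of rational spaces, whatever the fundamental groups of the links. We next replace these spaces by manifolds with corners, one for each simplex of $X$, and assemble them. No surgery obstruction appears, because the sheaf of algebras is a boundary.

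\medskip
Both the rational coefficients (Example~\ref{ex:wu}) and a modification over the regular part are needed. Consider a pair of spaces obtained from $X$ by changing only the links, in a locally constant way along the strata. Its cochains form what we call a \emph{multiplicative extension} of the constant sheaf of the regular part (Definition~\ref{def:mult}). The next result says that no construction of this kind can give a general theory of dual truncations.

\begin{theorem}\label{thm:nogo}
There is a pseudomanifold of dimension $11$, whose singular set is a manifold with link $\CP^2$, with the following property. If two multiplicative extensions are Verdier dual then, at each singular point, the stalk cohomology of one of them maps onto $H^*(\CP^2)$ and that of the other maps to zero.
\end{theorem}

The same example answers a question of \cite{AB}: an intersection space complex need not come from a space, even rationally. For isolated singularities, the Gajer space decides when the extra dimensions can be avoided. Let $\ov m$ be the middle perversity.

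\begin{theorem}\label{thm:gajer}
Let $X$ be a compact, connected, oriented PL pseudomanifold of dimension $2k\geq6$, with isolated singularities and simply connected links $L_i$. The following are equivalent.
\begin{enumerate}[(a)]
\item There are maps $L_i\to Z_i$ which identify $H^*(Z_i;\Q)$ with $H^{\leq k-1}(L_i;\Q)$. In other words, replacing the cones on the $L_i$ by the $Z_i$ gives a space whose cochains over $X$ are $\cQ_{\ov m}$.
\item The fundamental class of $X$ is in the image of $H_{2k}(\crG_{\ov m}X;\Q)\to H_{2k}(X;\Q)$.
\end{enumerate}
\end{theorem}

Let us indicate the origin of the tools. Taking all perversities together in order to get an algebra is the idea behind perverse algebras (\cite{Hov,RS,CSTmem}) and Sch\"utz's intersection ring (\cite{Sch}). The realization of a single Poincar\'e algebra by a manifold is due to D.~Sullivan (\cite{Sul}) and J.~Barge (\cite{Bar}), and its use for singular spaces is suggested in \cite{Wra}. Our induction over the simplexes follows the pattern of \cite{BRS,Ran}, and Proposition~\ref{prop:pipi} is a rational form of Wall's $\pi$--$\pi$ theorem. For the two extreme perversities alone, a precursor of $V$ is the boundary of a regular neighborhood of $X$ (\cite{Spi}). Finally, Theorem~\ref{thm:gajer} rests on M.~Kreck's surgery over a Postnikov stage (\cite{Kre}), which A.~Grinberg applied to isolated singularities in \cite{Gri}.

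\medskip
\paragraph{\bf Outline of the paper}
Section~\ref{sec:deligne} recalls the Deligne sheaves, and Section~\ref{sec:algebra} builds from them the sheaf of algebras that we realize. Section~\ref{sec:surgery} contains the surgery. Theorem~\ref{thm:main} is proved in Section~\ref{sec:manifold}, and Theorems~\ref{thm:nogo} and~\ref{thm:gajer} in Section~\ref{sec:links}. Examples end these last two sections.

\medskip
\paragraph{\bf Notation and convention}
Homology and cohomology have rational coefficients unless stated otherwise. A \emph{rational equivalence} is a map inducing an isomorphism in rational homology, and $Y_\Q$ is the rationalization of a simply connected space $Y$. Functors on sheaves are derived and are taken between $\infty$-categories. An \emph{algebra} is a commutative algebra in the sense of \cite{HA}; over $\Q$, the reader may think of a commutative differential graded algebra. We write $\DD$ for Verdier duality and $\omega_X$ for the dualizing complex.

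\section{Perversities and Deligne sheaves}\label{sec:deligne}

A \emph{pseudomanifold} is a PL stratified pseudomanifold $X$ of dimension $n$, without strata of codimension one (\cite{GM1}). We assume that it is compact, connected, oriented and normal. We denote by $j\colon O\to X$ the inclusion of the regular part and by $i_S$ that of a singular stratum $S$.

\begin{definition}
A \emph{perversity} is an integer valued function on the set of singular strata. The \emph{top perversity} is $\ov t(S)=\codim S-2$, and the \emph{complement} of $\ov p$ is $D\ov p=\ov t-\ov p$. A \emph{GM-perversity} is a function $\ov p$ on $\{2,\dots,n\}$ with $\ov p(2)=0$ and $\ov p(k)-\ov p(k-1)\in\{0,1\}$. It is evaluated on a stratum through the codimension.
\end{definition}

Let $D(X)$ be the $\infty$-category of bounded complexes of sheaves of $\Q$-vector spaces whose cohomology sheaves are locally constant and of finite rank on each stratum. For a perversity $a$, let $D^{\leq a}(X)$ be the full subcategory of those $\cF$ for which $\cH^k(i_S^*\cF)=0$ whenever $k>a(S)$.

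Given $\cL\in D(O)$, Deligne's construction adds the strata in order of increasing codimension. At each step one takes the direct image and applies $\tau_{\leq a(S)}$ along the new strata $S$ only (\cite{GM2,Fri}). The result is an extension $\cG=\cQ_a(\cL)\in D^{\leq a}(X)$ of $\cL$ such that
\begin{equation}\label{equa:costalk}
\cH^k(i_S^!\cG)=0\quad\text{for all } S \text{ and all } k\leq a(S)+1.
\end{equation}
For $\ov0\leq\ov p\leq\ov t$, we set $\cQ_{\ov p}=\cQ_{\ov p}(\Q_O)$ and $IH^k_{\ov p}(X)=H^k(X;\cQ_{\ov p})$. This is the $\ov p$-intersection homology group of degree $n-k$. The sheaf $\cQ_{\ov p}$ has no cohomology in negative degrees. By normality, $\cH^0(\cQ_{\ov p})=\Q_X$ and $\cQ_{\ov0}=\Q_X$.

The next two propositions are classical (\cite{GM2}). We recall them in the form that we use.

\begin{proposition}\label{prop:adjoint}
If $\cF\in D^{\leq a}(X)$ and $\cG$ satisfies \eqref{equa:costalk}, then the restriction $\Map(\cF,\cG)\to\Map(j^*\cF,j^*\cG)$ is an equivalence of spaces. Consequently, $\cQ_a$ is right adjoint to $j^*\colon D^{\leq a}(X)\to D(O)$, and $j^*$ is fully faithful on the objects of $D^{\leq a}(X)$ which satisfy \eqref{equa:costalk}.
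\end{proposition}

\begin{proof}
On mapping spectra, the fibre of the restriction has a finite filtration whose quotients are the mapping spectra from $i_S^*\cF$ to $i_S^!\cG$. The source lies in degrees $\leq a(S)$ and the target in degrees $\geq a(S)+2$. So the homotopy groups of the fibre vanish in degrees $\geq-1$.
\end{proof}

Since $D^{\leq a}\otimes D^{\leq b}\subset D^{\leq a+b}$, the multiplication of $\Q_O$ extends uniquely to a map $\cQ_{\ov p}\otimes\cQ_{\ov q}\to\cQ_{\ov p+\ov q}$. This is the \emph{intersection product}. A pairing $\cF\otimes\cG\to\omega_X[-d]$ is \emph{perfect} if its adjoint $\cF\to\DD\cG[-d]$ is an equivalence.

\begin{proposition}\label{prop:duality}
The orientation identifies $\cQ_{\ov t}$ with $\omega_X[-n]$, and the intersection product $\cQ_{\ov p}\otimes\cQ_{D\ov p}\to\omega_X[-n]$ is perfect.
\end{proposition}

\begin{proof}
The functor $\DD$ exchanges $i_S^*$ and $i_S^!$. Hence $\DD\cQ_{D\ov p}[-n]$ lies in $D^{\leq\ov p}(X)$ and satisfies \eqref{equa:costalk} for $\ov p$. The orientation identifies it with $\Q$ on $O$, so it is $\cQ_{\ov p}$ by Proposition~\ref{prop:adjoint}. The case $\ov p=\ov t$ is the first assertion. The adjoint of the product is an equivalence on $O$, hence on $X$ by the same proposition.
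\end{proof}

\section{The total algebra}\label{sec:algebra}

Fix an integer $r\geq2$ and a decomposition of the top perversity,
\begin{equation}\label{equa:decomp}
\ov t=\ov e_1+\dots+\ov e_r,\qquad \ov e_i\geq\ov0 .
\end{equation}
For $J\subset\{1,\dots,r\}$, set $\ov p_J=\sum_{i\in J}\ov e_i$. Complementary subsets give complementary perversities. Let
$$\Lambda=H^*((S^2)^r)=\Q[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2),$$
and let $\Lambda'\subset\Lambda$ be the subalgebra generated by $t_1,\dots,t_{r-1}$. Besides its degree $2$, we give to $t_i$ a \emph{weight} in $\N^r$, namely the $i$th basis vector.

For $w\in\N^r$, let $a_w=\sum_iw_i(\ov e_i+2)$. Let $\cC$ be the $\infty$-category of finitely supported families $(\cF_w)_{w\in\N^r}$ with $\cF_w\in D^{\leq a_w}(X)$. As $a_w$ is additive in $w$, the category $\cC$ is symmetric monoidal for the graded tensor product, and restriction to $O$ is a symmetric monoidal functor. By Proposition~\ref{prop:adjoint}, this functor has the right adjoint $(\cL_w)\mapsto(\cQ_{a_w}(\cL_w))$. The right adjoint is therefore lax symmetric monoidal, and the adjunction passes to algebras (\cite[\S7.3.2]{HA}).

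\begin{definition}
The \emph{total algebra} $\cR$ of the decomposition \eqref{equa:decomp} is the image of $\Q_O\otimes\Lambda$ under this right adjoint. We denote by $\cR'\to\cR$ the image of $\Q_O\otimes\Lambda'\to\Q_O\otimes\Lambda$, and by $\cI$ its cofibre, which is an $\cR'$-module. Summing over the weights, we regard them as objects of $D(X)$.
\end{definition}

\begin{proposition}\label{prop:total}
The total algebra has the following properties.
\begin{enumerate}[(i)]
\item We have $\cR=\bigoplus_J\cQ_{\ov p_J}[-2|J|]$. The summands with $r\notin J$ form $\cR'$, and the others form $\cI$. The product of the summands $J$ and $J'$ is the intersection product, with values in the summand $J\cup J'$, if $J\cap J'=\emptyset$. It is zero otherwise.
\item There is a map of algebras $\Q_X\otimes\Lambda\to\cR$, compatible with a map $\Q_X\otimes\Lambda'\to\cR'$. Both are equivalences over $O$.
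\item The stalks of $\cR$ and $\cR'$ have $H^{<0}=0$, $H^0=\Q$ and $H^1=0$. Their cohomology vanishes above degree $2r$ on $O$, and above degree $2r+\codim S-2$ on a singular stratum $S$.
\item The product, followed by the projection onto the summand $\cQ_{\ov t}[-2r]=\omega_X[-n-2r]$, gives perfect pairings on $\cR\otimes\cR$ and on $\cR'\otimes\cI$.
\end{enumerate}
\end{proposition}

\begin{proof}
The monomial $t_J=\prod_{i\in J}t_i$ spans a weight space of $\Lambda$, of degree $2|J|$, and its weight $w$ satisfies $a_w=\ov p_J+2|J|$. Its contribution to $\cR$ is thus $\cQ_{\ov p_J}[-2|J|]$. The products restrict on $O$ to those of $\Lambda$, and this determines them by Proposition~\ref{prop:adjoint}. This gives (i). The algebras $\Q_X\otimes\Lambda$ and $\Q_X\otimes\Lambda'$ lie in $\cC$, and the maps of (ii) are units of the adjunction. For (iii), the summand $J=\emptyset$ is $\Q_X$, the other summands start in degree at least $2$, and $\ov p_J\leq\ov t$. Finally, (iv) follows from (i) and Proposition~\ref{prop:duality}.
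\end{proof}

The \emph{standard decomposition} has $r=n-2$. It is formed of the GM-perversities $\ov e_i$ given by $\ov e_i(k)=1$ if $k\geq i+2$, and $\ov e_i(k)=0$ otherwise. In this case, $J\mapsto\ov p_J$ is a bijection onto the set of GM-perversities, and $\ov p_J(n)=|J|$. The sum $\ov p_J+\ov p_{J'}$ is a GM-perversity if, and only if, $J\cap J'=\emptyset$.

\begin{proposition}\label{prop:invariance}
The total algebra of the standard decomposition depends only on the topological space $X$.
\end{proposition}

\begin{proof}
Consider two pseudomanifold structures on $X$, with regular parts $O_1,O_2$, categories $\cC_1,\cC_2$ and total algebras $\cR_1,\cR_2$. The Deligne sheaf of a GM-perversity does not depend on the stratification (\cite[\S4]{GM2}). So $\cR_2$ has the same weight components as $\cR_1$, and it is an algebra in $\cC_1$.

In each weight, the map $\Q_X\otimes\Lambda\to\cR_2$ is an isomorphism on the lowest cohomology sheaf. Over $O_1$ there is no other cohomology sheaf, so this map is an equivalence there. Its inverse is adjoint to a map of algebras $\cR_2\to\cR_1$ which is an equivalence over $O_1$. By Proposition~\ref{prop:adjoint}, it is an equivalence in each weight.
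\end{proof}

\section{Rational surgery}\label{sec:surgery}

In this section, manifolds are smooth, compact and \emph{framed}, that is, equipped with a stable trivialization of the tangent bundle. We use two facts from \cite[Theorems 1.1 and 5.2]{Wal}. Given a map $g\colon N^d\to Z$, an element of $\pi_{i+1}(Z,N)$ with $i\leq d-2$ determines a regular homotopy class of immersions $S^i\times D^{d-i}\to N$. If this class contains an embedding, one can perform the surgery so that $g$ and the framing extend over its trace. An embedding always exists when $2i<d$. When $2i=d\geq6$ and $N$ is simply connected, a family of such classes is represented by disjoint embeddings as soon as its intersection and self-intersection numbers vanish.

A nonsingular symmetric or alternating form over $\Q$ is \emph{hyperbolic} if it has a Lagrangian subspace. An alternating one always does.

\begin{lemma}\label{lem:middle}
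Let $N$ be a simply connected framed manifold of dimension $2k\geq6$, with a map $g\colon N\to Z$. Let $A\subset H_k(N)$ be a subspace on which the intersection form is nonsingular, and which is spanned by spheres that are null-homotopic in $Z$.
\begin{enumerate}[(i)]
\item If $A$ is hyperbolic, surgeries in the interior give a simply connected $N'\to Z$ such that $H_k(N')\cong A^\perp$ and $H_i(N')\cong H_i(N)$ for $i\neq k$, compatibly with the maps to $Z$.
\item There is a simply connected framed manifold $N_0^{2k}$, whose boundary is a simply connected rational homology sphere and whose reduced homology is spanned by $k$-spheres, such that $A\oplus H_k(N_0)$ is hyperbolic.
\end{enumerate}
If $\partial N\neq\emptyset$, we can therefore apply \emph{(i)} to the boundary connected sum $N\natural N_0$, with $N_0$ mapped to a point.
\end{lemma}

\begin{proof}
(i) Choose a basis of a Lagrangian of $A$ among the images of elements of $\pi_{k+1}(Z,N)$, and multiply these elements by $2$. Their intersection numbers vanish. So do their self-intersection numbers: they are half the intersection numbers when $k$ is even, and they lie in $\mathbb{Z}/2$ and vanish on doubles when $k$ is odd. We may thus perform the surgeries. Each sphere $x$ meets some class of $A$ non-trivially. So the surgery on $x$ replaces $H_k$ by $x^\perp/x$ and does not change the other rational homology groups. The result follows by iteration.

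(ii) For $k$ odd, take a disc. For $k$ even, write the form of $A$ as $\langle b_1,\dots,b_s\rangle$, where the $b_i$ are non-zero even integers. Take the boundary connected sum of stably trivial $k$-disc bundles over $S^k$ with Euler numbers $-b_1,\dots,-b_s$.
\end{proof}

A pair $(Z,\partial Z)$ with finite dimensional homology is a \emph{Poincar\'e pair}, with fundamental class $z\in H_d(Z,\partial Z)$, if the pairing $H^i(Z)\times H^{d-i}(Z,\partial Z)\to\Q$ given by cup product and evaluation on $z$ is perfect for all $i$. The following statement is the surgery step of \cite{Sul,Bar}.

\begin{proposition}\label{prop:surgery}
Let $g\colon(N,\partial N)\to(Z,\partial Z)$ be a map from a framed manifold of dimension $d\geq5$ to a Poincar\'e pair with fundamental class $g_*[N]$. Assume that $Z$ is simply connected and that $\partial N\to\partial Z$ is a rational equivalence. Let $K_i$ be the kernel of $H_i(N)\to H_i(Z)$. After surgeries in the interior, $N$ is simply connected and the following holds.
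\begin{enumerate}[(i)]
\item If $d$ is odd, $g$ is a rational equivalence.
\item If $d=2k$, then $K_i=0$ for $i\neq k$, the subspace $A=K_k$ satisfies the hypotheses of Lemma~\ref{lem:middle}, and $A^\perp\to H_k(Z)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses are preserved by surgery. They imply that $g$ is onto in homology, and that the intersection form of $N$ restricts to a perfect pairing $K_i\times K_{d-i}\to\Q$ (\cite[Lemma 2.2]{Wal}, with coefficients in $\Q$).

Surgeries on $0$-spheres and $1$-spheres make $N$ simply connected. If $K_l=0$ for $l<i$, the rational Hurewicz theorem gives $K_i\cong H_{i+1}(Z,N)\cong\pi_{i+1}(Z,N)\otimes\Q$. So a multiple of any $x\in K_i$ is represented by a sphere which is null-homotopic in $Z$. If $2i+2\leq d$, the surgery on this sphere replaces $K_i$ by $K_i/\Q x$ and does not affect the lower kernels. Together with the duality of the kernels, this proves (ii).

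Let $d=2k+1$ and $0\neq x\in K_k$. Some class of $K_{k+1}$ meets $x$ non-trivially, so the meridian of the embedded sphere is rationally trivial in its complement. Hence the surgery again replaces $K_k$ by $K_k/\Q x$. We reach $K_i=0$ for $i\leq k$, and then for all $i$ by duality.
\end{proof}

Consider now a pair $(Y',Y)$, a framed manifold $W$ with $\partial W=V\cup U$ and $V\cap U=\partial V=\partial U$, and a map $g\colon(W,V)\to(Y',Y)$. Taking the mapping cylinders of $U\to Y'$ and $\partial U\to Y$, we regard $U$ as a subspace of $Y'$ with $U\cap Y=\partial U$, and $g$ as the identity on $U$.

\begin{proposition}\label{prop:pipi}
Assume that $m=\dim W\geq6$, that $Y$ and $Y'$ are simply connected, and that $(Y,\partial U)$ and $(Y',Y\cup U)$ are Poincar\'e pairs with fundamental classes $g_*[V]$ and $g_*[W]$. Then $(W,V,g)$ can be modified away from $U$ so that $V$ and $W$ are simply connected, and $V\to Y$ and $W\to Y'$ are rational equivalences.
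\end{proposition}

\begin{proof}
We first apply Proposition~\ref{prop:surgery} to $V$, and attach the traces of the surgeries to $W$. This preserves the hypotheses. If $\dim V$ is odd, $V\to Y$ is now a rational equivalence.

If $\dim V=2k$, there remains a kernel $K_k$. By excision, it is also the kernel of the degree one map $\partial W\to Y\cup U$. So the form of $\partial W$ is the orthogonal sum of $K_k$ and of the form of $Y\cup U$. The forms of $\partial W$ and $Y\cup U$ are hyperbolic, since these spaces are boundaries of Poincar\'e pairs. By Witt cancellation, $K_k$ is hyperbolic, and Lemma~\ref{lem:middle}(i) removes it.

In both cases, $\partial W\to Y\cup U$ has become a rational equivalence, and we can apply Proposition~\ref{prop:surgery} to $W$. If $m$ is odd, we are done. If $m$ is even, we use Lemma~\ref{lem:middle}(ii) at an interior point of $V$, and then Lemma~\ref{lem:middle}(i). This changes $V$ by a connected sum with a simply connected rational homology sphere, so $V\to Y$ remains a rational equivalence.
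\end{proof}

\section{Realization by a manifold}\label{sec:manifold}

The main result of this section realizes every total algebra.

\begin{theoremb}\label{thm:general}
Let $X$ be a pseudomanifold of dimension $n$ and let $\cR$ be the total algebra of a decomposition $\ov t=\ov e_1+\dots+\ov e_r$, with $\ov e_i\geq\ov0$ and $r\geq2$. There exist a closed, framed, smooth manifold $V$ of dimension $n+2r$ and a map $f\colon V\to X$, inducing an isomorphism of fundamental groups, such that $f_*\Q_V\simeq\cR$ as sheaves of algebras.
\end{theoremb}

\subsection{Local spaces}

Fix a triangulation $T$ of $X$ such that the strata are unions of open simplexes. We view a simplex $\sigma$ as a non-empty subset of the set $I$ of vertices, and $T$ as a poset. We denote by $\mathring\sigma$ the open simplex and by $\st\sigma$ its open star.

If the cohomology sheaves of a bounded complex $\cF$ are constant on the open simplexes, then $\cF(\sigma)=\Gamma(\st\sigma;\cF)$ is its stalk at any point of $\mathring\sigma$. The assignment $\cF\mapsto\cF(-)$ is a symmetric monoidal equivalence between such complexes and bounded diagrams of complexes indexed by $T$ (\cite[\S8.1]{KS}, \cite[\S A.9]{HA}). The complex of sections over $\st\sigma$ with support in $\mathring\sigma$ is
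\begin{equation}\label{equa:shriek}
\cF^!(\sigma)=\operatorname{fibre}\Big(\cF(\sigma)\to\holim_{\tau\supsetneq\sigma}\cF(\tau)\Big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\sigma\in T$ and $c=n-\dim\sigma$. Then $H^{2r+c}(\cR^!(\sigma))=H^{2r+c}(\cI^!(\sigma))$ is one dimensional. The products
$$H^i(\cR(\sigma))\times H^{2r+c-i}(\cR^!(\sigma))\to H^{2r+c}(\cR^!(\sigma)),$$
$$H^i(\cR'(\sigma))\times H^{2r+c-i}(\cI^!(\sigma))\to H^{2r+c}(\cI^!(\sigma))$$
are perfect pairings.
\end{lemma}

\begin{proof}
We have $\omega_X^!(\sigma)\simeq\Q[\dim\sigma]$, and evaluation identifies $(\DD\cG)^!(\sigma)$ with $\cG(\sigma)^\vee[\dim\sigma]$. By Proposition~\ref{prop:total}(iv), the two products are therefore perfect after projection onto the line which comes from the summand $\cQ_{\ov t}[-2r]$. Taking $i=0$ and using $H^0(\cR(\sigma))=\Q$, we see that this line is the whole of $H^{2r+c}(\cR^!(\sigma))$.
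\end{proof}

Rational cochains give an equivalence between the $\infty$-category of simply connected rational spaces of finite type and the opposite of the $\infty$-category of algebras of finite type with $H^{<0}=0$, $H^0=\Q$ and $H^1=0$ (\cite{Sul,BG}, \cite[\S1.3]{DAG}). By Proposition~\ref{prop:total}(iii), we get a diagram of pairs of simply connected rational spaces,
$$\sigma\mapsto(Y'(\sigma),Y(\sigma)),$$
contravariant on $T$, whose diagram of cochains is $\cR'(\sigma)\to\cR(\sigma)$. We choose it strictly commutative. Set
$$(F',F)=\big((S^2)^{r-1}\times D^3,\,(S^2)^r\big).$$
The inclusion $\Lambda'\subset\Lambda$ is a model of $F\to F'$. So Proposition~\ref{prop:total}(ii) gives a map from our diagram to the constant diagram $(F'_\Q,F_\Q)$, which is an equivalence whenever $\mathring\sigma\subset O$.

\subsection{Blocks}

For $\emptyset\neq\sigma\subset I$, let $C_\sigma$ be the face of $\R_+^I$ defined by $u_i=0$ for $i\in\sigma$. Let $\Pi=\R^q\times\R_+$, with $q$ large.

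\begin{definition}
A \emph{system of blocks} is a family of compact manifolds with corners, $W(\sigma)\subset C_\sigma\times\Pi$, neatly embedded with framed normal bundles, subject to two conditions.
\begin{enumerate}[(i)]
\item The dimension of $W(\sigma)$ is $2r+1+n-\dim\sigma$, and $W(\sigma)$ is empty if $\sigma\notin T$.
\item For some $\varepsilon>0$ and all $i\notin\sigma$, the part of $W(\sigma)$ where $u_i<\varepsilon$ is, as a framed submanifold, the product of $W(\sigma\cup\{i\})$ with the interval $[0,\varepsilon[$ of the $u_i$-axis.
\end{enumerate}
We set $V(\sigma)=W(\sigma)\cap(C_\sigma\times\partial\Pi)$.
\end{definition}

Thus $(W(\tau),V(\tau))\subset(W(\sigma),V(\sigma))$ when $\sigma\subset\tau$. We round corners and reintroduce them in the usual way, see \cite{Lau}.

\begin{proposition}\label{prop:blocks}
There is a system of blocks, with $W(\sigma)$ and $V(\sigma)$ simply connected for $\sigma\in T$, and there are maps $g_\sigma\colon(W(\sigma),V(\sigma))\to(Y'(\sigma),Y(\sigma))$, natural in $\sigma$, which are rational equivalences on both spaces.
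\end{proposition}

\begin{proof}
We argue by induction on $c=n-\dim\sigma$.

If $c=0$, we take $W(\sigma)=F'$, placed over the interior of $C_\sigma$, and $g_\sigma$ corresponding to the rationalization of $(F',F)$. The orientation of $X$ orients $\sigma$. Together with a fixed orientation of $\R^I$, it orients $C_\sigma$. We choose a normal framing which then induces the standard orientation of $F'$.

Let $c\geq1$ and $m=2r+1+c\geq6$. Write $(Y',Y)$ for $(Y'(\sigma),Y(\sigma))$. The union
$$U=\bigcup_{\tau\supsetneq\sigma}W(\tau)\subset\partial C_\sigma\times\Pi$$
is a framed manifold of dimension $m-1$, with non-empty boundary $\partial U=\bigcup_{\tau\supsetneq\sigma}V(\tau)$. The maps $g_\tau$ assemble into a map $(U,\partial U)\to(Y',Y)$.

\medskip
\emph{Step 1: this map is null-bordant.} The integral homology of $(Y',Y)$ is rational. So its framed bordism group in degree $m-1$ is $H_{m-1}(Y',Y)$, the dual of $H^{2r+c-1}(\cI(\sigma))$. If $c\geq2$, the stratum containing $\mathring\sigma$ has codimension at most $c$, and this group vanishes by Proposition~\ref{prop:total}(iii). If $c=1$, then $\mathring\sigma\subset O$ and the group is $H_{2r+1}(F',F)=\Q$. In this case, $\sigma$ is a face of exactly two $n$-simplexes, and they induce opposite orientations on it. Hence $U=F'\sqcup(-F')$, and its class is zero.

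We obtain a framed manifold $W$ with $\partial W=V\cup U$, and an extension $g\colon(W,V)\to(Y',Y)$.

\medskip
\emph{Step 2: the hypotheses of Proposition~\ref{prop:pipi} hold.} The spaces $U$ and $\partial U$ are the homotopy colimits of the $W(\tau)$ and of the $V(\tau)$, for $\tau\supsetneq\sigma$. By induction, their cochains are $\holim\cR'(\tau)$ and $\holim\cR(\tau)$, and the maps from $\cR'(\sigma)$ and $\cR(\sigma)$ induced by $g$ are the canonical ones. By \eqref{equa:shriek}, we get
$$H^*(Y,\partial U)\cong H^*(\cR^!(\sigma))\qquad\text{and}\qquad H^{*}(Y',Y\cup U)\cong H^{*-1}(\cI^!(\sigma)),$$
as modules over $H^*(Y)=H^*(\cR(\sigma))$ and $H^*(Y')=H^*(\cR'(\sigma))$ respectively. By Lemma~\ref{lem:local}, these are Poincar\'e pairs of dimensions $m-1$ and $m$, and any non-zero homology class in these degrees is a fundamental class.

The class $g_*[V]$ is non-zero, since its boundary is the fundamental class of the non-empty closed manifold $\partial U$, up to sign. The class $g_*[W]$ is non-zero as well, since it maps to $\pm g_*[V]$ under
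$$H_m(Y',Y\cup U)\to H_{m-1}(Y\cup U,U)\cong H_{m-1}(Y,\partial U).$$

\medskip
\emph{Step 3.} By Proposition~\ref{prop:pipi}, we can modify $W$ away from $U$ so that $V$ and $W$ are simply connected and $g$ is a rational equivalence on both. We embed $W$ in $C_\sigma\times\Pi$, extending the embedding of $U$ and sending $V$ to $C_\sigma\times\partial\Pi$. This defines $W(\sigma)$ and $g_\sigma$.
\end{proof}

\subsection{Assembly}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose an unbounded smooth function $\phi\colon\R\to\R_+$ which vanishes on $]-\infty,0]$ and has positive derivative on $]0,\infty[$. For $w\in\R^I$, set $w^-=(\max(-w_i,0))_{i\in I}$ and $\sigma(w)=\{i\mid w_i>0\}$, so that $w^-\in C_{\sigma(w)}$. With the blocks of Proposition~\ref{prop:blocks}, we define
$$V=\Big\{(w,y)\in\R^I\times\R^q\ \Big|\ \sum_i\phi(w_i)=1,\ (w^-,y)\in V(\sigma(w))\Big\}.$$
The last condition is equivalent to $(w^-,y)\in\bigcup_iV(\{i\})$, so $V$ is compact. It forces $\sigma(w)\in T$. Using barycentric coordinates, we thus get a map $f\colon V\to X$, given by $f(w,y)=(\phi(w_i))_{i\in I}$.

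\medskip
Let $(w,y)\in V$ and $\tau=\{i\mid w_i\geq0\}$. Then $(w^-,y)$ is an interior point of $V(\tau)$. By the product condition on the blocks, $V$ is near $(w,y)$ the product of the smooth hypersurface $\sum_{i\in\tau}\phi(w_i)=1$ of $\R^\tau$ with $V(\tau)$, the latter being reflected by $u\mapsto-u$. Hence $V$ is a closed smooth submanifold, of dimension $\dim\tau+(2r+n-\dim\tau)=n+2r$. The gradient of $\sum_i\phi(w_i)$ and the framings of the blocks frame its normal bundle.

\medskip
The map $(w,y)\mapsto(f(w,y),(w^-,y))$ is a homeomorphism from $V$ onto the set of pairs $(s,v)$ such that $s\in\mathring\tau$ and $v\in V(\tau)$ for some $\tau\in T$. In particular, $f$ is a product over each open simplex. By proper base change, the cohomology sheaves of $f_*\Q_V$ are constant on the open simplexes.

The projection $(s,v)\mapsto v$ is a map $f^{-1}(\st\sigma)\to V(\sigma)$, natural in $\sigma$. It is a homotopy equivalence, as one sees by moving $s$ linearly to the barycentre of $\sigma$. We obtain natural equivalences of algebras,
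$$(f_*\Q_V)(\sigma)\simeq C^*(V(\sigma))\simeq C^*(Y(\sigma))\simeq\cR(\sigma),$$
and therefore $f_*\Q_V\simeq\cR$. Finally, the open sets $f^{-1}(\st\sigma)$ are all simply connected, so $f$ induces an isomorphism of fundamental groups by the Van Kampen theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the standard decomposition, for which $r=n-2\geq2$. The sheaf $f_*\Q_V$ and its product are described in Proposition~\ref{prop:total}(i). The manifold $V$ is connected, so its top cohomology group is the line $IH^n_{\ov t}(X)$. This identifies the Poincar\'e pairing up to a scalar. Assertion (2) is Proposition~\ref{prop:invariance}.
\end{proof}

\begin{remark}
If $X$ is not normal, apply the theorem to the components of its normalization $\nu\colon\widetilde X\to X$. Since $\nu_*\cQ_{\ov p}\simeq\cQ_{\ov p}$, only the statement on fundamental groups is lost, and the scalar in (1) may depend on the component. If $X$ is normal and simply connected, the rational homotopy type of $V$ is a topological invariant of $X$. Its homotopy groups are then related to the total intersection homology of $X$ by the ordinary Hurewicz theorem, with no hypothesis on the links.
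\end{remark}

\begin{example}
The decomposition $\ov t=\ov p+D\ov p$ gives a manifold of dimension $n+4$ with
$$H^k(V)\cong H^k(X)\oplus IH_{\ov p}^{k-2}(X)\oplus IH_{D\ov p}^{k-2}(X)\oplus H_{n+4-k}(X).$$
Let $X$ be the suspension of $\CP^2$. It is not a Witt space, and its link does not bound. For $\ov p=1$ and $D\ov p=2$, the four summands have classes in degrees $(0,3,5)$, $(2,5,7)$, $(2,4,7)$ and $(4,6,9)$. Together, they form the cohomology of a closed $9$-manifold.
\end{example}

\begin{example}\label{ex:wu}
Theorem~\ref{thm:general} fails over $\F_2$, even if $V$ is only required to be a space. Let $X$ be the suspension of $L=SU(3)/SO(3)$, with $\ov e_1=\ov e_2=2$. We have $H^1(L;\F_2)=0$, and $Sq^1x\neq0$ for the generator $x$ of $H^2(L;\F_2)$.

Suppose that $f_*\F_2$ is the mod $2$ total algebra, and let $N$ be a conical neighborhood of a singular point $v$. Then $H^*(f^{-1}N;\F_2)$ is the subalgebra $\bigoplus_JH^{\leq\ov p_J}(L;\F_2)\,t_J$ of $H^*(f^{-1}(N\setminus v);\F_2)=\bigoplus_JH^*(L;\F_2)\,t_J$. It vanishes in degree $3$, so $Sq^1t_1=0$. It contains $xt_1$ but not $Sq^1(xt_1)=(Sq^1x)t_1$, a contradiction.
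\end{example}

\section{Modification of the links alone}\label{sec:links}

\subsection{A pseudomanifold without dual truncations}

\begin{definition}\label{def:mult}
A \emph{multiplicative extension} on $X$ is a complex $\cE\in D(X)$ without cohomology in negative degrees, together with a map $\cE\otimes\cE\to\cE$ and an equivalence $j^*\cE\simeq\Q_O$ which takes this map to the multiplication of $\Q_O$. Two of them are \emph{Verdier dual} if $\cE'\simeq\DD\cE[-n]$ in $D(X)$.
\end{definition}

We do not ask for a unit, nor for associativity, nor for any compatibility between the duality and the products. The definition covers the relative cochains of any pair $(Z,Z')$ over $X$ which equals $(O,\emptyset)$ over $O$, provided that these cochains lie in $D(X)$. The adjoint map $\cE\to j_*\Q_O$ is multiplicative.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $\pi\colon E\to S^6$ be the projective bundle of a complex vector bundle of rank $3$ with $c_3\neq0$, for instance $TS^6$ with an almost complex structure. Then $H^*(E)$ is free over $H^*(S^6)$ on $1,x,x^2$, where $x$ has degree $2$ and $x^3=\pm\pi^*c_3\neq0$. Let $X$ be the fibrewise suspension of $E$. Its singular set consists of two copies of $S^6$, with link $L=\CP^2$. Let $S$ be one of them and $v\in S$.

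\medskip
Let $\cE$ and $\cE'$ be Verdier dual multiplicative extensions, and let $\rho\colon H^*(\cE_v)\to H^*(L)$ and $\rho'\colon H^*(\cE'_v)\to H^*(L)$ be the maps induced on the stalks. Consider the exact sequence of compactly supported cohomology of $\cE$, for a chart $\R^6\times\mathring{\mathrm c}L$ at $v$ and its closed subset $\R^6$. By duality, it reads
$$H^i(\cE_v)\xrightarrow{\ \rho\ }H^i(L)\longrightarrow H^{4-i}(\cE'_v)^\vee\longrightarrow H^{i+1}(\cE_v)\xrightarrow{\ \rho\ }H^{i+1}(L).$$
Up to a non-zero scalar, the second map is the transpose of $\rho'$ under the Poincar\'e duality of $L$. So the images of $\rho$ and $\rho'$ are the annihilators of each other. Taking $i=5$, we also get $H^6(\cE_v)=0$, and symmetrically $H^6(\cE'_v)=0$.

One of the two images contains $H^2(L)$, say that of $\rho$. Being closed under products, it also contains $H^4(L)$. It remains to prove that it contains $H^0(L)$, for then $\rho$ is onto and $\rho'=0$.

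\medskip
Suppose that $\rho$ vanishes in degree $0$. The map $i_S^*\cE\to i_S^*j_*\Q_O=\pi_*\Q_E$ induces a multiplicative map $\widetilde\rho\colon H^*(S;i_S^*\cE)\to H^*(E)$. In the spectral sequence $H^a(S^6;H^b(\cE_v))\Rightarrow H^{a+b}(S;i_S^*\cE)$, the group $H^2(\cE_v)$ survives, as there is no cohomology in negative degrees. Hence there is a class $y$ with $\widetilde\rho(y)=x$. Since $H^6(\cE_v)=0$, the class $(y\cdot y)\cdot y$ comes from $H^6(S^6;H^0(\cE_v))$. This group is sent to zero by $\widetilde\rho$, because $\rho$ vanishes in degree $0$. Thus $x^3=0$, a contradiction.
\end{proof}

\begin{remark}
By the Leray--Hirsch theorem, $\pi_*\Q_E$ is the direct sum of its shifted cohomology sheaves. So this pseudomanifold has intersection space complexes, in the sense of \cite{AB}, for every perversity. The last paragraph of the proof shows that those with stalk $H^{\geq2}(\CP^2)$ have no product extending that of the regular part. They come from no pair of spaces, rational or not. This gives a negative answer to the first part of Question (2) of \cite[\S2.6]{AB}.
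\end{remark}

\subsection{Isolated singularities and the Gajer space}

Let $X$ be as in Theorem~\ref{thm:gajer}. It is the union of a compact manifold $M$ and of the cones on the components $L_i$ of $\partial M$. At the singular points, $\ov m=D\ov m=k-1$. By the main theorem of \cite{CST}, the realization of $\crG_{\ov m}X$ is the homotopy pushout of
$$M\longleftarrow\bigsqcup_iL_i\longrightarrow\bigsqcup_iP_{k-1}L_i,$$
where $P_{k-1}$ denotes the Postnikov stage. Its map to $X$ sends $P_{k-1}L_i$ into the cone on $L_i$.

\begin{proof}[Proof of Theorem~\ref{thm:gajer}]
We have $H_{2k}(X)\cong H_{2k}(M,\partial M)$. By the exact sequence of the pair formed by $\crG_{\ov m}X$ and the Postnikov stages, (b) holds if, and only if, each $[L_i]$ vanishes in $H_{2k-1}(P_{k-1}L_i)$. We may therefore consider one link $L$ at a time. Set $P=(P_{k-1}L)_\Q$.

\medskip
Assume (a), and let $L\to Z$ be the given map. Then $H^l(Z,L)=0$ for $l\leq k$. The obstructions to extending $L\to P$ over $Z$ lie in the groups $H^{l+1}(Z,L;\pi_lP)$ with $l\leq k-1$, so they vanish. As $H_{2k-1}(Z)=0$, the class $[L]$ vanishes in $P$.

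\medskip
Conversely, assume that $[L]$ vanishes in $P$. The reduced framed bordism of a simply connected rational space is its reduced homology. So $[L]$ is represented by a map $L'\to L_\Q$, where $L'$ is a framed boundary. By Proposition~\ref{prop:surgery}(i), we may assume that $L'$ is simply connected and that this map is a rational equivalence. The composite $L'\to P$ is then framed null-bordant: it extends to $W\to P$, with $\partial W=L'$.

For $l\leq k-1$, the map $\pi_l(W)\otimes\Q\to\pi_l(P)$ is onto, since this already holds for $L'$. By surgeries below the middle dimension, we make $W$ simply connected and these maps bijective. Then $L'\to W$ is an isomorphism on rational homotopy and homology in degrees $\leq k-1$. This has three consequences.
\begin{itemize}
\item By Lefschetz duality, $H_l(W)=0$ for $l>k$.
\item The map $H_k(W)\to H_k(W,L')$ is onto. The two spaces have the same dimension, so it is bijective and the intersection form is nonsingular.
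\item The map $\pi_k(W)\otimes\Q\to\pi_k(W,L')\otimes\Q\cong H_k(W,L')$ is onto, so $H_k(W)$ is spanned by spheres.
\end{itemize}
We apply Lemma~\ref{lem:middle} to $A=H_k(W)$ and the constant map. It gives a simply connected manifold $W'$ with $H_l(W')=0$ for $l\geq k$, and with $H_l(\partial W')\to H_l(W')$ bijective for $l\leq k-1$. Its boundary is the connected sum of $L'$ with a simply connected rational homology sphere. The composite $L\to L_\Q\simeq(\partial W')_\Q\to W'_\Q$ is the map required in (a).
\end{proof}

\begin{example}
For $k=3$, the space $P$ is a product of copies of $K(\Q,2)$ and has no homology in odd degrees. So (a) holds for every $6$-dimensional pseudomanifold with isolated singularities and simply connected links.

For $k=4$, let $X$ be the projective cone over the Segre embedding of $(\CP^1)^3$. Its link $L$ is simply connected, with minimal model $\wedge(a,b,y_1,y_2,y_3)$, where $|a|=|b|=2$ and $dy_1=a^2$, $dy_2=b^2$, $dy_3=(a+b)^2$. All the generators have degree at most $3$. Hence $L\to P_3L$ is a rational equivalence, and the fundamental class of $X$ does not lift to the Gajer space. Thus no modification of the link realizes $\cQ_{\ov m}$, although $H^{\leq3}(L)$ is a subring of $H^*(L)$. On the other hand, Theorem~\ref{thm:general} provides a closed manifold of dimension $12$ with cohomology $H^*(X)\oplus IH^{*-2}_{\ov m}(X)^{\oplus2}\oplus H_{12-*}(X)$.
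\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M.~Agust\'in and J.~Fern\'andez de Bobadilla, \emph{Intersection space constructible complexes}, arXiv:1804.06185.

\bibitem{Ban} M.~Banagl, \emph{Intersection spaces, spatial homology truncation, and string theory}, Lecture Notes in Math. 1997, Springer, 2010.

\bibitem{BC} M.~Banagl and B.~Chriestenson, \emph{Intersection spaces, equivariant Moore approximation and the signature}, J. Singul. \textbf{16} (2017).

\bibitem{Bar} J.~Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976).

\bibitem{BG} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. \textbf{8} (1976), no.~179.

\bibitem{BRS} S.~Buoncristiano, C.~P. Rourke and B.~J. Sanderson, \emph{A geometric approach to homology theory}, London Math. Soc. Lecture Note Ser. 18, 1976.

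\bibitem{CSTmem} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Intersection cohomology, simplicial blow-up and rational homotopy}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem{CSTrel} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Relation between intersection homology and homotopy groups}, arXiv:2211.06096.

\bibitem{CST} D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e, \emph{Homotopy truncations of homotopically stratified spaces}, arXiv preprint, April 2023.

\bibitem{Fri} G.~Friedman, \emph{Intersection homology with general perversities}, Geom. Dedicata \textbf{148} (2010).

\bibitem{Gaj} P.~Gajer, \emph{The intersection Dold--Thom theorem}, Topology \textbf{35} (1996), 939--967; corrections, Topology \textbf{37} (1998), 459--460.

\bibitem{GM1} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{GM2} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

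\bibitem{Gri} A.~Grinberg, \emph{Resolutions of p-stratifolds with isolated singularities}, arXiv:math/0311305.

\bibitem{Hov} M.~Hovey, \emph{Intersection homological algebra}, Geom. Topol. Monogr. \textbf{16} (2009).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren 292, Springer, 1990.

\bibitem{Kli} M.~Klimczak, \emph{Poincar\'e duality for spaces with isolated singularities}, arXiv:1507.07407.

\bibitem{Kre} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{Lau} G.~Laures, \emph{On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{DAG} J.~Lurie, \emph{Derived algebraic geometry XIII: rational and $p$-adic homotopy theory}, 2011.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ran} A.~Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Math. 102, 1992.

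\bibitem{RS} J.~I. Royo Prieto and M.~Saralegi-Aranguren, \emph{Equivariant intersection cohomology of the circle actions}, arXiv:1103.4964.

\bibitem{Sch} D.~Sch\"utz, \emph{Intersection homology of linkage spaces}, arXiv:1306.4594.

\bibitem{Spi} M.~Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology \textbf{6} (1967), 77--101.

\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Wal} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\bibitem{Wra} D.~J. Wrazidlo, \emph{A fundamental class for intersection spaces of depth one Witt spaces}, arXiv:1904.03605.

\end{thebibliography}

\end{document}
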